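\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}

\title{Type 0 Matrix Quantum Mechanics on $S^1/\mathbb Z_2$:\\ Exact Twisted Sector and T-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the twisted sector of two-dimensional type 0 matrix quantum mechanics on the Euclidean time orbifold. Betzios, G\"ursoy and Papadoulaki reduced this problem to a kernel that they could treat only approximately and at infinite radius. We show that at every radius and every string coupling the twisted sector of the 0B model is a convergent Fredholm determinant with an explicit kernel, and we obtain it as the double scaling limit of a stable model. We compute the 0A kernel and prove that the two twisted sectors are T-dual, including all non-perturbative terms. The complete genus expansion, at any radius, is expressed through the KdV $\tau$-function with quadratic initial data. The torus term is $-\frac14\ln|\mu|$ for one sign of $\mu$ and vanishes for the other. The average of the two agrees with a direct world-sheet calculation of the even spin structures.
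\end{abstract}

\section{Introduction and Motivation}

At a space-like singularity one has to specify a state, and it is not known what string theory says about that state. Two-dimensional string theory is one of the few settings where the question can be asked at finite coupling, since it is dual to Matrix Quantum Mechanics (MQM). This is especially true of the type 0A and 0B strings, whose matrix models are non-perturbatively stable \cite{Hat,TT}.

Betzios, G\"ursoy and Papadoulaki \cite{BGP}, building on unpublished work of G\"ursoy and Liu, proposed to model a bang/crunch universe by MQM on the time orbifold $S^1/\mathbb Z_2$. The fixed points play the role of the singularities, and the twisted states live there. They wrote the grand partition function as a Fredholm Pfaffian, of the type known from $\hat D$ quivers \cite{MN}, but did not evaluate it. At infinite radius they replaced its kernel by a sine kernel and read off a torus term. They left open the finite radius, the non-perturbative terms, the matrix model test of the type 0 orbifolds, and the relation to $\tau$-functions. On the circle, by contrast, the type 0 free energies are known exactly and are T-dual \cite{Hat,MS}.

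In this paper we answer these questions for the regular representation of the orbifold. Let $R$ be the radius and $\mu$ the Fermi energy measured from the top of the potential, with $\alpha'=\frac12$. We separate the twisted sector by writing
\begin{equation}\label{split}
\mathcal Z_{\rm orb}=\sqrt{\mathcal Z_{\rm circle}}\;\T ,\qquad \Theta=\ln\T .
\end{equation}
We show the following.
\begin{itemize}
\item For all $R>0$ and all real $\mu$, the 0B factor $\T_B(\mu,R)$ is the square root of the convergent determinant (\ref{series}), with the densities (\ref{rho}). No cutoff is needed. The model of \cite{BGP} gives $\T_B(-\mu,R)$.
\item The 0A orbifold is exactly T-dual to it:
\begin{equation}\label{Tdual}
\T_A(\mu,R)=\T_B\Big(R\mu,\frac1{2R}\Big).
\end{equation}
\item For $\mu\to+\infty$ the expansion of $\Theta_B$ to all genera is given by (\ref{allgenus}), in terms of a KdV $\tau$-function. It begins
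\begin{equation}\label{genus}
\Theta_B= -\frac14\ln(R\mu)+3\zeta'(-1)-\frac{\ln 2}{6}
+\frac{4+3R^{-2}}{128\,\mu^2}+\frac{40+32R^{-2}+23R^{-4}}{2048\,\mu^4}+O(\mu^{-6}).
\end{equation}
For $\mu\to-\infty$, $\Theta_B$ is exponentially small, with leading term (\ref{inst}).
\item The even spin structures on the world-sheet give the twisted torus amplitude $-\frac18\ln|\mu|$, and the matrix model reproduces it. These results correct both the type 0 constant and the sine kernel approximation of \cite{BGP}.
\end{itemize}

The scope of these statements is as follows. We prove the double scaling limit from a stable potential for the 0B orbifold called $B_-$ below. For the model of \cite{BGP} and for 0A we start from the inverted oscillator, as is customary. In 0A the removal of the volume factor is a prescription, stated in (\ref{defA}). We do not compute the odd spin structure on the world-sheet.

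Our determinant is a thermal version of Anderson's overlap of two Fermi seas \cite{Anderson}. The closest result we know is Gebert's formula for such overlaps at zero temperature, with the Fermi level in a gap \cite{Gebert}. We also use the classical inversion of Carleman's singular integral equation \cite{Tricomi}, and a factorisation argument modelled on \cite{BW}.

Section \ref{setup} contains the world-sheet calculation and defines the matrix models. Section \ref{can} gives the canonical partition function. In section \ref{grand} we derive the determinant and prove T-duality, and in section \ref{weak} we expand at weak coupling. The estimates are collected in the appendices.

\section{The Setup}\label{setup}

\subsection{Type 0 Liouville theory on $S^1/\mathbb Z_2$}\label{ws}

Let $\sigma=\sigma_1+i\sigma_2$ be the modulus of the torus and $\hat R=R/\sqrt{\alpha'}$. The partition function of a compact boson satisfies \cite{BK}
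\begin{equation}\label{BKint}
\int_{\mathcal F}\frac{d^2\sigma}{\sigma_2^{3/2}}\,|\eta|^2\,Z_{\rm circle}(\hat R,\sigma)=\frac\pi3\Big(\hat R+\frac1{\hat R}\Big).
\end{equation}
The 0A and 0B torus amplitudes on the circle differ by the sign of the odd spin structure. Their common even part is $-\frac1{8\sqrt2}(\hat R+\hat R^{-1})\ln|\mu|$ \cite{Hat}. In each of the three even spin structures the two Majorana fermions cancel the superghosts. Each therefore contributes the integral (\ref{BKint}) multiplied by $-\ln|\mu|/(8\sqrt2\,\pi)$, and this fixes the normalisation.

The orbifold reflects the boson and its superpartner. We sum over the four twists with weight $\frac12$, and the trivial twist gives half of the circle. A non-trivial twist maps the odd spin structure to an even one, $c\in\{2,3,4\}$, and exchanges the other two, $a$ and $b$. The twisted boson gives $2|\eta/\vartheta_c|$. In the spin structure $b$ the twisted fermion multiplies the integrand by $|\vartheta_a/\vartheta_b|$. In the spin structure $c$ it has a zero mode, and the integrand vanishes. Using $\vartheta_2\vartheta_3\vartheta_4=2\eta^3$ and summing over the six orderings of $(a,b,c)$, we find
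\begin{equation}
\frac12\sum_{(a,b,c)}|\eta|^2\cdot2\Big|\frac{\eta}{\vartheta_c}\Big|\Big|\frac{\vartheta_a}{\vartheta_b}\Big|
=\sum_{a=2}^4|\vartheta_a|^2=2|\eta|^2Z_{\rm circle}(\sqrt2,\sigma).
\end{equation}
The last step is the bosonisation of a Dirac fermion. By (\ref{BKint}) the modular integral equals $\sqrt2\,\pi$, so
\begin{equation}\label{wseven}
\Theta^{\rm even}_{\rm torus}=-\frac18\ln|\mu| .
\end{equation}
The value $-\frac1{8\sqrt2}\ln|\mu|$ was obtained in \cite{BGP} from an identity between the orbifold and circle CFTs at special radii. That identity holds after the sum over spin structures. It does not carry over to the string, where the Liouville fermion and the superghosts weight each spin structure differently.

The sign of $\mu$ is reversed by reflecting the left-moving world-sheet fermions \cite{Hat}. This leaves (\ref{wseven}) and the circle amplitude unchanged. In the odd spin structure a twisted sector has one left-moving fermion zero mode fewer than the untwisted sector, so its contribution changes sign. Hence (\ref{wseven}) should be compared with the average of the matrix model result over the two signs of $\mu$. The same separation is used for minimal superstrings in \cite{KMS}.

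\subsection{Matrix Quantum Mechanics}

The 0B model is the gauged quantum mechanics of a Hermitian $N\times N$ matrix $M$ \cite{Hat,TT}. Its states are $\Psi(\lambda)/\Delta(\lambda)$, where $\Delta$ is the Vandermonde determinant of the eigenvalues. The function $\Psi$ describes $N$ free fermions with Hamiltonian
\begin{equation}
h=-\tfrac12\partial_x^2+V(x),\qquad V=-\tfrac12x^2+gx^4 .
\end{equation}
The double scaling limit is $g\to0^+$ at fixed $\mu$.

The 0A model without flux has a complex $N\times N$ matrix and gauge group $U(N)\times U(N)$. Its states have the same form in terms of the rescaled eigenvalues $y>0$ of $M^\dagger M$. After double scaling,
\begin{equation}\label{hA}
h=-\partial_y\,y\,\partial_y-y\qquad\text{on }L^2(\R_+,dy).
\end{equation}

In both models we put
\begin{equation}
\beta=\pi R,\qquad w(\e)=e^{-\beta(\e-\mu)},\qquad \theta(\e)=\arctan w(\e),
\end{equation}
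so that $\mathcal Z_{\rm circle}=\det(1+w(h)^2)$.

\subsection{Orbifolding in the matrix model picture}

We take the regular representation $N=2n$, $\Omega={\rm diag}(1_n,-1_n)$. The gauge fields obey $A(-t)=-\Omega A(t)\Omega$. There are three models:
\begin{equation}
B_\pm:\quad M(-t)=\pm\,\Omega M(t)\Omega,\qquad\qquad 0A:\quad M(-t)=\Omega M(t)\Omega .
\end{equation}
The model $B_+$ is the one studied in \cite{BGP}. In $B_-$ the reflection is combined with the symmetry $M\to-M$, which reverses the RR scalar. At a fixed point $M$ is block diagonal in $B_+$ and 0A, and block off-diagonal in $B_-$. The surviving blocks are integrated with the flat measure, divided by the volume of the unbroken gauge group. This defines a boundary state $\langle B|$.

\section{The Canonical Partition Function}\label{can}

For $B_+$ let $x_i$ and $x_i'$ be the eigenvalues of the two blocks. The measure is $\Delta(x)^2\Delta(x')^2/n!^2$. We divide by the full Vandermonde determinant and use Cauchy's identity, as in \cite{BGP}. The antisymmetry of $\Psi$ then gives
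\begin{equation}\label{Bplus}
\langle B|\Psi\rangle\propto\frac1{n!}\int\prod_{i=1}^n\frac{dx_i\,dx'_i}{x_i-x'_i}\;\Psi(x_1,x_1',\dots,x_n,x_n').
\end{equation}
The zeros of $\Psi$ cancel the poles. The same formula holds in 0A, with the integrals over $\R_+$.

For $B_-$ the eigenvalues are $\pm x_i$, where the $x_i$ are the singular values of the off-diagonal block. The measure is $\Delta(x^2)^2\prod_i x_i\,dx_i/n!$, and the Vandermonde determinant is $\pm\Delta(x^2)^2\prod_i2x_i$. Thus
\begin{equation}\label{Bminus}
\langle B|\Psi\rangle\propto\frac1{n!}\int_0^\infty\prod_{i=1}^n dx_i\;\Psi(x_1,-x_1,\dots,x_n,-x_n).
\end{equation}

Let $\Psi$ be the Slater determinant of a set $S$ of real eigenfunctions of $h$. De Bruijn's formula \cite{dB} turns (\ref{Bplus}) and (\ref{Bminus}) into $\pf O_S$. Here $O_S$ is the submatrix on $S$ of a real antisymmetric operator $O$:
\begin{equation}
B_+:\ O=\HH\text{ on }\R,\qquad B_-:\ (O\psi)(x)=\sgn(x)\psi(-x),\qquad 0A:\ O=\HH\text{ restricted to }\R_+ .
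\end{equation}
The Hilbert transform $\HH$ has the principal value kernel $1/\pi(x-x')$ and equals $-i\sgn p$ in momentum space. A factor ${\rm const}^N$ in the boundary measure would shift $\mu$. We have fixed it so that $O^2=-1$ on the full line, which is the normalisation of \cite{BGP}. Propagating from one fixed point to the other, we obtain
\begin{equation}\label{ZN}
\mathcal Z_N=\sum_{|S|=N}e^{-\beta\sum_{a\in S}\e_a}\,\det O_S .
\end{equation}

\section{The Grand Canonical Partition Function}\label{grand}

Antisymmetric matrices of odd size have zero determinant, so (\ref{ZN}) sums to
\begin{equation}\label{ZG}
\mathcal Z_{\rm orb}=\sum_Ne^{\beta\mu N}\mathcal Z_N=\det\big(1+w(h)\,O\big).
\end{equation}

\subsection{Type 0B}

We start with $B_-$ at $g>0$. Identify the even and the odd functions with $L^2(\R_+)$. Then $h$ splits into the Neumann and Dirichlet operators $h_N$ and $h_D$, and $O$ exchanges the two copies with a relative sign. Writing $w_N=w(h_N)$ and so on, we have
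\begin{equation}\label{DN}
\mathcal Z_{\rm orb}=\det(1+w_Nw_D),\qquad \mathcal Z_{\rm circle}=\det(1+w_N^2)\det(1+w_D^2).
\end{equation}
Define real operators $X$ and $Y$ by $X+iY=e^{i\theta_N}e^{-i\theta_D}$. Then
\[
X=\cos\theta_N\,(1+w_Nw_D)\cos\theta_D,
\]
and therefore $\T=\det X$. Unitarity of $X+iY$ gives $X^TX+Y^TY=1$, so
\begin{equation}\label{TY}
\T^2=\det(1-Y^TY),\qquad Y=\sin\theta_N\cos\theta_D-\cos\theta_N\sin\theta_D .
\end{equation}

Let $\phi_\e$ and $\psi_{\e'}$ be normalised eigenfunctions of $h_N$ and $h_D$. Green's identity gives
\[
(\e'-\e)\langle\phi_\e|\psi_{\e'}\rangle=\tfrac12\phi_\e(0)\psi'_{\e'}(0).
\]
Introduce the spectral measures $\rho_N=\frac12\sum\phi_\e(0)^2\delta_\e$ and $\rho_D=\frac12\sum\psi_\e'(0)^2\delta_\e$. Then $Y$ is the integral operator from $L^2(\rho_D)$ to $L^2(\rho_N)$ with the smooth kernel
\begin{equation}\label{K}
K(\e,\e')=\frac{\sin(\theta(\e)-\theta(\e'))}{\e'-\e}
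=\frac{\sinh\frac\beta2(\e-\e')}{(\e-\e')\sqrt{\cosh\beta(\e-\mu)\cosh\beta(\e'-\mu)}} .
\end{equation}
This also holds for continuous spectra, because the factor $\sin(\theta(\e)-\theta(\e'))$ removes any contact term in the overlap. Expanding the determinant, we find
\begin{equation}\label{series}
\boxed{\;\T^2=\D[m]:=\sum_{j=0}^\infty\frac{(-1)^j}{j!^2}\int\prod_{a=1}^jd\rho_N(\e_a)\,d\rho_D(\e'_a)\;\Big(\det_{a,b}K(\e_a,\e'_b)\Big)^2 .\;}
\end{equation}

The notation refers to the Weyl function $m(z)=-f(0)/f'(0)$, where $f$ solves $hf=zf$ and is square integrable at $+\infty$. The measures $\rho_N$ and $\rho_D$ are those that represent the Herglotz functions $m$ and $-1/m$. When they have densities,
\begin{equation}\label{dens}
\rho_N=\frac{|m|\sin\gamma}\pi,\qquad\rho_D=\frac{\sin\gamma}{\pi|m|},\qquad\gamma(\e)=\arg m(\e+i0).
\end{equation}
Multiplying $m$ by a positive constant does not change $\D[m]$.

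\subsection{The double scaling limit}

For the inverted oscillator $f$ is a parabolic cylinder function, and
\begin{equation}\label{m}
m(z)=\frac{e^{i\pi/4}}2\,\frac{\Gamma(\frac14-\frac{iz}2)}{\Gamma(\frac34-\frac{iz}2)},\qquad\gamma(\e)=\arctan e^{\pi\e},
\end{equation}
\begin{equation}\label{rho}
\rho_N(\e)=\frac{e^{\pi\e/2}}{4\pi^2}\Big|\Gamma\Big(\frac14+\frac{i\e}2\Big)\Big|^2,\qquad
\rho_D(\e)=\frac{e^{\pi\e/2}}{\pi^2}\Big|\Gamma\Big(\frac34+\frac{i\e}2\Big)\Big|^2 .
\end{equation}
We denote by $\T_B(\mu,R)$ the positive square root of (\ref{series}) with these densities. In appendix \ref{appA} we prove that the series converges, that $0<\T_B\le1$, and that
\begin{equation}\label{DS}
\lim_{g\to0^+}\frac{\mathcal Z_{\rm orb}}{\sqrt{\mathcal Z_{\rm circle}}}=\T_B(\mu,R)\qquad\text{for all }\mu\in\R,\ R>0 .
\end{equation}
The divergences of the double scaled theory thus lie entirely in the circle factor.

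For $B_+$ the steps leading to (\ref{TY}) are the same, with the even and odd functions identified by $\sgn p$ in place of $\sgn x$. For the inverted oscillator, the Fourier transform exchanges these two operators and sends $h$ to $-h$. Under $(\e,\mu)\to(-\e,-\mu)$ we have $\theta\to\frac\pi2-\theta$, which only changes the sign of $Y$. The twisted factor of $B_+$ is therefore $\T_B(-\mu,R)$.

\subsection{Type 0A}

We need the matrix elements of $O$ between the eigenfunctions of (\ref{hA}) that are regular at the origin. Extend these by zero to $y<0$ and take the Fourier transform. The result is analytic for ${\rm Im}\,p<0$, and $h$ becomes $i[(p^2-1)\partial_p+p]$. Hence
\[
\hat\psi_\e\propto(1+p)^{-\frac12+\frac{i\e}2}(1-p)^{-\frac12-\frac{i\e}2}.
\]
Put $\ell=\frac12\ln\big|\frac{1+p}{1-p}\big|$. The boundary values on the real axis are
\begin{equation}
\hat\psi_\e(p)=\frac{e^{i\e\ell}}{\sqrt{2\pi|1-p^2|}}\times
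\begin{cases}\cos\delta(\e),&|p|<1,\\ -i\sgn(p)\sin\delta(\e),&|p|>1,\end{cases}
\qquad\tan\delta(\e)=e^{\pi\e/2}.
\end{equation}
Each of the two regions covers the $\ell$ axis once, with $|d\ell|=|dp|/|1-p^2|$ and $\sgn\ell=\sgn p$. It follows that the $\hat\psi_\e$ are delta-normalised, and that
\begin{equation}\label{OA}
O(\e,\e')=\cos\big(\delta(\e)-\delta(\e')\big)\int\frac{d\ell}{2\pi}(-i\sgn\ell)\,e^{i(\e'-\e)\ell}
=\frac{\cos(\delta(\e)-\delta(\e'))}{\pi(\e'-\e)} .
\end{equation}

The singular part $O_0=1/\pi(\e'-\e)$ makes (\ref{ZG}) diverge with the Liouville volume. It is invariant under shifts of the energy and does not see the top of the potential. Apart from the volume term $\frac12\ln\mathcal Z_{\rm circle}$, its determinant can depend on $\mu$ only through the distance to the bottom of the Fermi sea. This motivates the definition
\begin{equation}\label{defA}
\T_A=\lim_{\Lambda\to\infty}\T_A^\Lambda,\qquad
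\T_A^\Lambda=\det\big[(1+w_\Lambda O_0)^{-1}(1+w_\Lambda O)\big],\qquad w_\Lambda(\e)=w(\e)\,\kappa(\e+\Lambda)^2 .
\end{equation}
Here $\kappa$ is any smooth function that increases from $0$ on $(-\infty,-1]$ to $1$ on $[0,\infty)$. We shall see that the limit exists and does not depend on $\kappa$.

\subsection{T-duality}\label{secT}

Let $\mu_A,R_A$ be the 0A parameters, and set
\begin{equation}\label{map}
E=R_A(\mu_A-\e),\qquad\mu_B=R_A\mu_A,\qquad R_B=\frac1{2R_A}.
\end{equation}
In the variable $E$ the two angles of the problem trade places. The 0A thermal weight becomes $e^{\pi E}=\tan\gamma(E)$, with the 0B phase $\gamma$ of (\ref{m}). The 0A angle $\delta$ becomes the 0B thermal angle $\theta(E)$ at $(\mu_B,R_B)$. Moreover
\begin{equation}
O_0=\HH,\qquad O=\cos\theta\,\HH\cos\theta+\sin\theta\,\HH\sin\theta .
\end{equation}

Write $w_\Lambda=\tan\gamma_\Lambda$, so that $\gamma_\Lambda$ is a Schwartz function with values in $[0,\frac\pi2)$. Define
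\begin{equation}
m_\Lambda(z)=\exp\frac1\pi\int\frac{\gamma_\Lambda(E)\,dE}{E-z},\qquad
a=\sqrt{|m_\Lambda|\sin\gamma_\Lambda},\qquad b=\sqrt{\sin\gamma_\Lambda/|m_\Lambda|}.
\end{equation}
Both $m_\Lambda$ and $1/m_\Lambda$ are bounded and analytic in the upper half plane, and $\arg m_\Lambda=\gamma_\Lambda$ on the real axis. Let $\Pi_\pm=\frac12(1\pm i\HH)$ be the projections on functions analytic in the upper and lower half planes. Then
\begin{equation}
C:=\cos\gamma_\Lambda+\sin\gamma_\Lambda\,\HH=|m_\Lambda|\big(m_\Lambda^{-1}\Pi_++\bar m_\Lambda^{-1}\Pi_-\big).
\end{equation}
Multiplication by $m_\Lambda^{\pm1}$ preserves the range of $\Pi_+$, and multiplication by $\bar m_\Lambda^{\pm1}$ preserves the range of $\Pi_-$. Therefore
\begin{equation}
C^{-1}=\big(m_\Lambda\Pi_++\bar m_\Lambda\Pi_-\big)|m_\Lambda|^{-1}=\cos\gamma_\Lambda-a^2\,\HH\,|m_\Lambda|^{-1}.
\end{equation}

Now let $U=\cos\gamma_\Lambda+b\HH a$. The last two equations say that
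\begin{equation}\label{inter}
aU=Ca,\qquad aU^T=C^{-1}a .
\end{equation}
Hence $aU^TU=aUU^T=a$. Since $U$ is the identity where $a$ vanishes, $U$ is orthogonal.

The operator $b(O-\HH)$ is trace class. Indeed its kernel is smooth and square integrable, and remains so under any polynomial in $E$ and $\partial_E$. We may therefore use (\ref{inter}) and move $a$ cyclically:
\begin{align}
\T_A^\Lambda&=\det\big[1+C^{-1}ab\,(O-\HH)\big]=\det\big[1+aU^Tb\,(O-\HH)\big]\nonumber\\
&=\det\big[1+U^Tb\,(O-\HH)a\big]=\det(U^T\tilde X),
\end{align}
where $\tilde X=\cos\theta\,U\cos\theta+\sin\theta\,U\sin\theta$.

The operator $\tilde X$ is the real part of the unitary operator $e^{i\theta}Ue^{-i\theta}$. Its imaginary part $\tilde Y$ has the kernel $-\frac1\pi b(E)K(E,E')a(E')$, with the same $K$ as in (\ref{K}). By (\ref{dens}), $a^2/\pi$ and $b^2/\pi$ are the two spectral densities of $m_\Lambda$. We conclude that
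\begin{equation}\label{exactA}
(\T_A^\Lambda)^2=\det(\tilde X^T\tilde X)=\det(1-\tilde Y^T\tilde Y)=\D[m_\Lambda].
\end{equation}

The sign of $\T_A^\Lambda$ is positive. To see this, scale $w_\Lambda$ continuously to zero. The determinant never vanishes on the way, because $\sqrt{w_\Lambda}\,O\sqrt{w_\Lambda}$ and $\sqrt{w_\Lambda}\,O_0\sqrt{w_\Lambda}$ are antisymmetric.

Appendix \ref{appA} shows that $\D[m_\Lambda]\to\D[m]$ as $\Lambda\to\infty$. This proves (\ref{Tdual}), with no expansion in the string coupling. The map (\ref{map}) is the same one that relates the two circle partition functions \cite{Hat,MS}.

\section{Weak coupling expansions}\label{weak}

We now expand $\Theta_B$ at large $|\mu|$ and fixed $R$. The expansions for $B_+$ and 0A follow from $\mu\to-\mu$ and from (\ref{Tdual}).

\subsection{Reduction to a $\tau$-function}

For $\mu\to+\infty$ only the Taylor series of the potential at the origin matters. More precisely, appendix \ref{appB} constructs an even, smooth, compactly supported function $u=2V$ that equals $-x^2$ near the origin and has no bound states. It also shows that using this potential changes $\Theta_B$ by less than any power of $1/\mu$. For such a potential we can evaluate (\ref{TY}) exactly.

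Let $P$ project on $x>0$ and put $\varphi=e^{2i\theta}$. On $L^2(\R_+)$ we have
\[
P\varphi(h)P=\tfrac12(\varphi_N+\varphi_D)=e^{i\theta_N}Xe^{i\theta_D},
\]
and so
\begin{equation}\label{PP}
\T^2=\det\big(P\varphi(h)P\,\varphi(h)^{-1}P\big).
\end{equation}

Write $\e=k^2/2$. For a function $q(k)$ with $\hat q(x)=\int\frac{dk}{2\pi}q(k)e^{ikx}$, let $W(q)$ and $H(q)$ be the operators on $L^2(\R_+)$ with kernels $\hat q(x-y)$ and $\hat q(x+y)$. We use three facts from scattering theory \cite{DT}. The Jost solution is $f(\cdot,k)=Je^{ik\,\cdot}$, where $J$ is an invertible Volterra operator. The reflection coefficient $r(k)$ is a Schwartz function. The spectral resolution of $h$ has the kernel $f(x,k)[f(y,-k)+r(k)f(y,k)]\,dk/2\pi$. It follows that
\begin{equation}\label{March}
P\varphi(h)P=J\big[W(\varphi)+H(r\varphi)\big]J^T,\qquad J^TJ=(1+H(r))^{-1},
\end{equation}
where the second identity is the first one at $\varphi=1$.

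Factorise $\varphi=\varphi_+\varphi_-$ with $\varphi_\pm=\exp(i\theta\mp\HH\theta)$, where $\HH$ now acts on functions of $k$. The function $\hat\varphi_+$ is supported on $x\le0$, and $\varphi_-(k)=\varphi_+(-k)$. Therefore $W(\varphi)=W(\varphi_+)W(\varphi_-)$ and $W(\varphi_+)H(q)W(\varphi_-)=H(\varphi_+^2q)$, which give
\begin{equation}
W(\varphi)+H(r\varphi)=W(\varphi_+)\big[1+H(re^{\chi})\big]W(\varphi_-),\qquad\chi=2\HH\theta .
\end{equation}
We insert this in (\ref{PP}) and extract the factors that differ from the identity by trace class operators:
\begin{equation}\label{factor}
\T^2=e^{2\Theta_0}\,\frac{\det(1+H(re^\chi))\,\det(1+H(re^{-\chi}))}{\det(1+H(r))^2},\qquad e^{2\Theta_0}=\det\big(W(\varphi)W(\varphi^{-1})\big).
\end{equation}

The Kac--Akhiezer formula \cite{BS} states that $\ln\det\big(W(e^q)W(e^{-q})\big)=\int_0^\infty x\,\hat q(x)\hat q(-x)\,dx$. With $q=2i\theta$ it gives
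\[
\Theta_0=\frac1{2\pi^2}\iint d\theta(k)\,d\theta(k')\ln|k-k'| .
\]
Since $\theta$ is even in $k$, both $\Theta_0$ and $\chi$ are averages over positive momenta:
\begin{equation}\label{avg}
\Theta_0=\frac14\Big\langle\!\Big\langle\ln\frac{|k-k'|}{k+k'}\Big\rangle\!\Big\rangle,\qquad
\chi(k)=\Big\langle\ln\Big|\frac{k'+k}{k'-k}\Big|\Big\rangle .
\end{equation}
The weight is $-\frac2\pi d\theta=d\xi/\cosh\pi\xi$, where $\e=\mu+\xi/R$. Up to exponentially small terms its moments are $\langle\xi^{2j}\rangle=|E_{2j}|/4^j$, with $E_{2j}$ the Euler numbers.

\subsection{The genus expansion}

The remaining determinants in (\ref{factor}) have the form of the KdV $\tau$-function \cite{Dyson,Dickey},
\begin{equation}
\tau(t)=\det\Big(1+H\big(r\,e^{2i\sum_{j\ge0}t_jk^{2j+1}}\big)\Big),\qquad u=-2\partial_{t_0}^2\ln\tau,\qquad t_0=x .
\end{equation}
All second derivatives of $\ln\tau$ are universal differential polynomials in $u$. For example,
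\begin{equation}\label{KdV}
\partial_{t_0}\partial_{t_1}\ln\tau=\tfrac18(u''-3u^2).
\end{equation}
They are homogeneous when $\partial_{t_j}$ has weight $2j+1$ and $u$ has weight $2$.

Let $F(t)$ be the Taylor series of $\ln\tau$ without its constant and linear terms. It is fixed by the initial condition $u=-x^2$. At the origin only $u''$, of weight four, is non-zero. Thus $F=F_4+F_8+\dots$, where $F_{4j}$ is an even polynomial of weight $4j$. From $\partial_{t_0}^2F=t_0^2/2$ and (\ref{KdV}) we get
\begin{equation}\label{F4}
F_4=\frac{t_0^4}{24}-\frac{t_0t_1}4 .
\end{equation}

Expanding $\chi$ in powers of $k$ identifies the times as
\begin{equation}\label{times}
t_j=-\frac{i}{2j+1}\,(2\mu)^{-j-\frac12}\Big\langle\Big(1+\frac\xi{R\mu}\Big)^{-j-\frac12}\Big\rangle ,
\end{equation}
understood as series in $1/\mu$. Appendix \ref{appC} justifies this substitution and expands $\Theta_0$. The result, as an asymptotic series to all orders, is
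\begin{equation}\label{allgenus}
\boxed{\;\Theta_B\sim-\frac14\ln(R\mu)+3\zeta'(-1)-\frac{\ln2}6+\sum_{\substack{i,j\ge0\\ i+j\ge1}}\frac{d_id_j}{8(i+j)(R\mu)^{2i+2j}}+F(t),\;}
\end{equation}
where $d_j=\binom{4j}{2j}|E_{2j}|/64^j$. The coefficient of $\mu^{2-2G}$ is the twisted free energy at genus $G$. For $G\ge2$ it is a polynomial of degree $G-1$ in $R^{-2}$, with rational coefficients.

The $R$-independent terms of $F$ can be summed. At $R=\infty$ the times (\ref{times}) are a single Miwa shift at $k=\sqrt{2\mu}$. By Sato's formula \cite{Dickey}, the ratios $\tau(\pm t)/\tau(0)$ are then the asymptotic series of the Jost functions $f(0,\mp k)$. Their product is the ratio of the diagonal Green function to the free one. This ratio is $m/m_0$, with $m_0=(-2z)^{-1/2}$. Stirling's series for (\ref{m}) now gives
\begin{equation}\label{Finf}
F\big|_{R=\infty}\sim\frac12\ln\frac{m(\mu)}{m_0(\mu)}\sim\sum_{j\ge1}\frac{|E_{2j}|}{8j\,(2\mu)^{2j}}=\frac1{32\mu^2}+\frac5{256\mu^4}+\dots
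\end{equation}

At finite radius, (\ref{F4}) and (\ref{times}) give
\[
F_4=\frac1{32\mu^2}+\frac1{64R^2\mu^4}+O(\mu^{-6}),
\]
whose first term agrees with (\ref{Finf}). The leading term of $F_8$ is the second term of (\ref{Finf}). The double sum in (\ref{allgenus}) begins $\frac3{128}(R\mu)^{-2}+\frac{23}{2048}(R\mu)^{-4}$. Adding these contributions gives (\ref{genus}).

\subsection{The other sign of $\mu$}

For $\mu\to-\infty$ the operator $Y$ is exponentially small, so $\Theta_B\simeq-\frac12\tr Y^TY$. All perturbative terms vanish. In appendix \ref{appD} we find
\begin{equation}\label{inst}
\Theta_B\simeq-\frac{e^{-\pi|\mu|}}{4\pi R|\mu|\sin\frac\pi{2R}}\quad(R>\tfrac12),\qquad\qquad
\Theta_B\simeq-\frac{\artanh(\sin\pi R)}{2\pi\sin\pi R}\,e^{-2\pi R|\mu|}\quad(R<\tfrac12).
\end{equation}
The first exponential is that of a single tunnelling event. The second is that of a pair of fermions crossing from one fixed point to the other.

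\subsection{Comparison with the world-sheet}

Equations (\ref{genus}) and (\ref{inst}) give the torus term $-\frac18(1+\sgn\mu)\ln|\mu|$. (At $R=\frac12$ as well, $\Theta_B$ is exponentially small for $\mu\to-\infty$.) Hence, for all three orbifolds and at every radius,
\begin{equation}
\tfrac12\big[\Theta(\mu)+\Theta(-\mu)\big]=-\tfrac18\ln|\mu|+O(1),
\end{equation}
in agreement with (\ref{wseven}). No parameter has been adjusted. The remaining term, $-\frac18\sgn(\mu)\ln|\mu|$ for $B_-$, is a prediction for the odd spin structure.

We can also compare with the sine kernel formula $\Theta=-\frac1{32}\mu^2-\frac1{16}\ln\mu+\dots$ of \cite{BGP}. It was obtained from the two-sided model $B_+$ with the Fermi level below the top, and then halved to describe one side of the potential. For that two-sided model we find $-\frac14\ln|\mu|$ and no $\mu^2$ term, which is not twice their expression. Note also that $\HH$ couples the two wells through the kernel $1/(x-x')$, and not only through tunnelling. The one-sided bosonic model is therefore a separate problem, which we do not treat here.

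\section{Conclusions}

\paragraph{Partition function.} The 0B orbifold alternates Neumann and Dirichlet conditions for the fermions. Its twisted factor is the overlap of the two corresponding thermal states. It is finite in the double scaling limit and is given by (\ref{series}) and (\ref{rho}) at every radius and coupling.

\paragraph{Twisted states.} The twisted sector depends on two angles, one set by the temperature and one by the scattering off the potential. T-duality exchanges them, and it holds as an identity between determinants. In perturbation theory the twisted sector is governed by a KdV $\tau$-function, whose initial data come from the potential and whose times come from the temperature.

\paragraph{Future directions.} It remains to compute the odd spin structure in super-Liouville theory, and to derive (\ref{defA}) from a stable 0A potential. RR fluxes and the representations with $n\neq N/2$ should also be included. Finally, the Lorentzian amplitude requires continuing (\ref{series}) to imaginary $\beta$, where the poles of $K$ reach the real axis.

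\appendix

\section{Convergence and continuity of the determinant}\label{appA}

We have $0<\theta\le\min(\frac\pi2,w)$ and $|\theta'|\le\beta\min(1,w)$, and $w$ is decreasing. Hence
\begin{equation}\label{Kbound}
|K(\e,\e')|\le c\,\frac{\min\{1,w(\e_<)\}}{1+|\e-\e'|},\qquad\e_<=\min(\e,\e'),
\end{equation}
where $c$ depends only on $R$. Put $v(\e)=1/(1+\max(\e,0))$. By (\ref{Kbound}), the function $K(\e,\e')/v(\e)v(\e')$ is bounded and continuous.

Suppose that $v^2\rho_N$ and $v^2\rho_D$ are finite measures, as they are for (\ref{rho}). Then $Y$ is Hilbert--Schmidt. By Hadamard's inequality the $j$-th term of (\ref{series}) is at most ${\rm const}^j\,j^j/j!^2$, so the series converges. The same bound shows that \emph{$\D$ is continuous under weak convergence of the finite measures $v^2\rho_N$ and $v^2\rho_D$.}

\paragraph{Positivity.} Since $1-Y^TY=X^TX$, we have $0\le\D\le1$, and $\D=0$ only if $X\psi=0$ for some $\psi\ne0$. Put $\psi_1=\cos\theta_D\,\psi$ and $\psi_2=\sin\theta_D\,\psi$, so that $\langle\psi_1|\psi_2\rangle>0$. In the spectral representation of $h_N$, the equation $X\psi=0$ reads $\psi_1=-w\psi_2$. This gives $\langle\psi_1|\psi_2\rangle\le0$, a contradiction.

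\paragraph{The limit $g\to0$.} Let $G_t(x,y)$ be the heat kernel of $h$ on the full line. The Laplace transforms of $\rho_N$ and $\rho_D$ are $G_t(0,0)$ and $\partial_x\partial_yG_t(0,0)$. By the Feynman--Kac formula they are averages of $e^{-\int V}$ over a Brownian bridge and a Brownian excursion. They therefore increase as $g$ decreases. For $0<t<\pi$, monotone convergence and Mehler's formula give
\begin{equation}\label{Lap}
\int e^{-t\e}d\rho_N\nearrow\frac1{\sqrt{2\pi\sin t}},\qquad\int e^{-t\e}d\rho_D\nearrow\frac1{\sqrt{2\pi\sin^3t}} .
\end{equation}
The limits are the Laplace transforms of (\ref{rho}), because
\[
\int_\R e^{(\pi-2t)y}|\Gamma(\lambda+iy)|^2dy=2\pi\Gamma(2\lambda)(2\sin t)^{-2\lambda}.
\]
So the measures converge on bounded intervals.

For $L\ge1$, taking $t=1$ and $t=1/L$ in (\ref{Lap}) bounds the masses of $(-\infty,-L]$ and $(-\infty,L]$ by ${\rm const}\,e^{-L}$ and ${\rm const}\,L^{3/2}$, uniformly in $g$. The tails of $v^2\rho_{N,D}$ are thus uniformly small. This proves (\ref{DS}).

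\paragraph{The limit $\Lambda\to\infty$.} In section \ref{secT} we have $0\le\gamma_\Lambda\le\gamma<\frac\pi2$, with $\gamma_\Lambda=\gamma$ for $E<L=R_A(\mu_A+\Lambda)$. A Herglotz function is determined up to a positive factor by its argument on the real axis. We may therefore rescale $m_\Lambda$ so that
\begin{equation}
\ln\frac{m_\Lambda(z)}{m(z)}=-\frac1\pi\int_L^\infty(\gamma-\gamma_\Lambda)\Big(\frac1{E'-z}-\frac1{E'}\Big)dE' .
\end{equation}
The right side tends to zero locally uniformly, so the spectral densities converge pointwise.

For $z=E<0$ the right side is at most $\frac12\ln(1+|E|/L)$ in modulus, while (\ref{rho}) decays exponentially. Dominated convergence applies on this half line. Furthermore $\int d\rho_N/(1+E^2)={\rm Im}\,m_\Lambda(i)$ converges to ${\rm Im}\,m(i)$, and likewise for $\rho_D$ and $-1/m$. So no mass escapes to $+\infty$. Hence $v^2\rho_{N,D}$ converge in $L^1$, and $\D[m_\Lambda]\to\D[m]$.

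\section{Replacing the potential}\label{appB}

Choose a smooth, even, positive function $\psi$ that solves $\psi''=-x^2\psi$ near the origin and is linear and increasing at large $x$. Put $u=\psi''/\psi$. This potential has compact support. It has no bound states, because $\psi>0$. It has no zero-energy resonance, because $\psi$ and $\psi\int_0^x\psi^{-2}$ are both unbounded. Call its Weyl function $m_c$.

The functions $m$ and $m_c$ have expansions in $z^{-1/2}$ that are uniform in the closed upper half plane. For $m$ this is Stirling's series, and for $m_c$ it is the WKB series of the Jost solution. The coefficients agree, since Weyl functions of potentials that coincide near the origin differ by exponentially small terms as $z\to i\infty$ \cite{GS}. Therefore $m-m_c$ and $1/m-1/m_c$ decay faster than any power.

Let $\nu$ be the difference of the two Neumann densities, or of the two Dirichlet densities. It decays faster than any power. Closing the contour in the upper half plane shows that all its moments vanish.

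Write $K_\e=K(\e,\cdot)$, so that $Y^TY=\int d\rho_N(\e)\,|K_\e\rangle\langle K_\e|$ on $L^2(\rho_D)$. All four measures give $(-\infty,L]$ a mass $O(L^{3/2})$. In the $L^2$ space of any of them, uniformly for $\mu\ge1$,
\begin{equation}\label{Kest}
\|K_\e\|\le{\rm const}\,(1+|\e|)\quad(\e\in\R),\qquad\quad\|\partial_\e^jK_\e\|\le c_j\,\mu^{-j}\quad(|\e|\le\mu/2).
\end{equation}
The first bound follows from (\ref{Kbound}). For the second, note that $\frac\pi2-\theta$ and its derivatives are exponentially small below $3\mu/4$. So $\partial_\e^jK$ is exponentially small for $\e'<3\mu/4$. For larger $\e'$ it equals $j!\cos\theta(\e')/(\e'-\e)^{j+1}$, up to an exponentially small multiple of $1/\e'$.

Now subtract from $|K_\e\rangle\langle K_\e|$ its Taylor polynomial of degree $j-1$ at $\e=0$. This does not change its integral against $\nu$. In trace norm the remainder is $O(|\e|^j\mu^{-j})$ for $|\e|\le\mu/2$, and it is polynomially bounded in $\e$ elsewhere. Since $j$ is arbitrary, replacing $\rho_N$ changes $Y^TY$ by $O(\mu^{-\infty})$ in trace norm. The same argument applies to $\rho_D$ and $YY^T$.

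Finally we use the inequality \cite{Simon}
\[
|\det(1+A)-\det(1+A')|\le\|A-A'\|_1\,e^{1+\|A\|_1+\|A'\|_1}.
\]
For the compactly supported potential, $\|Y^TY\|_1\le-\ln\D[m_c]=O(\ln\mu)$, by (\ref{factor}) and appendix \ref{appC}, which do not rely on the present estimate. Replacing the two measures in turn, we get $\D[m]-\D[m_c]=O(\mu^{-\infty})$. As $\D[m_c]\simeq{\rm const}\,\mu^{-1/2}$, the logarithms also differ by $O(\mu^{-\infty})$.

\section{Expansion of (\ref{factor})}\label{appC}

Split the weight in (\ref{avg}) smoothly into a part supported in $|\e-\mu|<\mu/4$ and a remainder. The remainder is exponentially small together with all its derivatives. For $|k|\le\sqrt\mu$ we can then apply Taylor's theorem to the logarithm. This gives $\chi\sim2i\sum_jt_jk^{2j+1}$ with the times (\ref{times}). A truncation at order $j$ leaves an error $O((k/\sqrt\mu)^{j+1})$, and the expansion can be differentiated.

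For $|k|>\sqrt\mu$ we have $\chi=O(\ln\mu)$, with derivatives bounded by powers of $\mu$, while $r$ decays faster than any power. So $re^{\pm\chi}$ have asymptotic expansions in Schwartz space. These are obtained by substituting $\pm t$ into the Taylor series of $re^{2i\sum t_jk^{2j+1}}$.

The trace norm of $H(q)$ is bounded by a Schwartz seminorm of $q$. Hence $\det(1+H(q))$ is a smooth function of $q$, and by (\ref{March}) it is non-zero at $q=r$. The chain rule now shows that the ratio of determinants in (\ref{factor}) has the expansion $\tau(t)\tau(-t)/\tau(0)^2=e^{2F(t)}$.

For $\Theta_0$, put $s=\xi/R\mu$ and $s'=\xi'/R\mu$. Then
\begin{equation}
\ln\frac{|k-k'|}{k+k'}=\ln\frac{|\xi-\xi'|}{4R\mu}-2\ln\frac{\sqrt{1+s}+\sqrt{1+s'}}2 .
\end{equation}
Applying $s\partial_s+s'\partial_{s'}$ to the last term gives $[(1+s)(1+s')]^{-1/2}-1$. That term therefore equals
\[
\sum_{i+j\ge1}\binom{2i}i\binom{2j}j\frac{(-s/4)^i(-s'/4)^j}{i+j}.
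\]
One quarter of its average is the double sum in (\ref{allgenus}).

The difference $y=\xi-\xi'$ has the density $2y/\sinh\pi y$. We differentiate
\[
\int_0^\infty\frac{y^{\lambda-1}dy}{\sinh\pi y}=2\pi^{-\lambda}(1-2^{-\lambda})\Gamma(\lambda)\zeta(\lambda)
\]
at $\lambda=2$ and use the functional equation of $\zeta$. This gives $\langle\!\langle\ln|\xi-\xi'|\rangle\!\rangle=\frac43\ln2+12\zeta'(-1)$, and hence the constant in (\ref{allgenus}).

\section{The limit $\mu\to-\infty$}\label{appD}

We have $\tr Y^TY=\iint K^2d\rho_Nd\rho_D$. By Stirling's formula, the densities behave as $\frac1\pi(2|\e|)^{\mp1/2}$ at $+\infty$, with the upper sign for $\rho_N$. At $-\infty$ they carry an extra factor $e^{\pi\e}$. Together with (\ref{Kbound}), this shows that $\tr Y^TY$ is exponentially small for every $R$.

For $R>\frac12$, the bound (\ref{Kbound}) confines the lower of the two energies to $\mu+O(1)$. The higher one is positive and of order $|\mu|$ in the dominant region. There $K^2\simeq\sin^2\theta(\e_<)/(\e-\e')^2$. Integrating over the higher energy, each of the two orderings gives $\sin^2\theta(\e_<)\,e^{\pi\e_<}/2\pi|\mu|$. Thus
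\begin{equation}
\tr Y^TY\simeq\frac{e^{\pi\mu}}{\pi|\mu|}\int_\R\frac{e^{\pi y}\,dy}{1+e^{2\pi Ry}}=\frac{e^{\pi\mu}}{2\pi R|\mu|\sin\frac\pi{2R}} .
\end{equation}

For $R<\frac12$, the function $e^{-\beta\mu}K$ increases to $\int_0^\beta e^{-t\e-(\beta-t)\e'}dt$. Monotone convergence and (\ref{Lap}) give
\begin{equation}
e^{-2\beta\mu}\tr Y^TY\to\frac1{2\pi}\int_0^{2\beta}\frac{\min(t,2\beta-t)\,dt}{\sqrt{\sin t\,\sin^3(2\beta-t)}}
=\frac1{\pi\sin\beta}\int_0^\beta\frac{\sin y\,dy}{\sqrt{\sin^2\beta-\sin^2y}}=\frac{\artanh\sin\beta}{\pi\sin\beta}.
\end{equation}
In the middle step we integrated by parts, using the derivative of $\sqrt{\sin t/\sin(2\beta-t)}$. This proves (\ref{inst}).

As a check, for the ordinary oscillator the same integral gives
\[
\tr\big(e^{-\beta h_N}-e^{-\beta h_D}\big)^2=\frac{\arctan\sinh\beta}{\pi\sinh\beta}.
\]
Since $\tr e^{-2\beta h}=1/(2\sinh\beta)$, it follows that
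\[
\tr\big(e^{-\beta h_N}e^{-\beta h_D}\big)=\frac1{2\pi\sinh\beta}\arctan\frac1{\sinh\beta}.
\]
This is the trace of the kernel found by two other methods in \cite{BGP}.

\end{document}
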